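\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{H^2_{\mathbb C}}
\newcommand{\RH}{H^3_{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\im}{Im}

\title[Complex Hyperbolic Groups with Carpet Limit Sets]
{Complex Hyperbolic Kleinian Groups with Sierpi\'nski Carpet Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct convex cocompact subgroups of $\PU(2,1)$ whose limit sets are Sierpi\'nski carpets, which answers a question of M.~Kapovich. They are isomorphic to rotation groups of hyperbolic Coxeter tetrahedra with hyperideal vertices and fall into infinitely many quasi-isometry classes. Some of them are complex hyperbolic triangle groups.
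\end{abstract}

\maketitle

\section{Introduction}

Complex hyperbolic Kleinian groups are discrete subgroups of $\PU(2,1)$, acting on the complex hyperbolic plane $\CH$. Such a group is \emph{convex cocompact} if it acts cocompactly on a non-empty convex subset of $\CH$. It is then word hyperbolic, and its limit set is homeomorphic to its Gromov boundary. Kapovich and Kleiner~\cite{KK} proved that if a hyperbolic group has one-dimensional boundary and does not split over a finite or virtually cyclic subgroup, then the boundary is a circle, a Menger curve or a Sierpi\'nski carpet.

The first two possibilities are known to occur in $\PU(2,1)$. Fuchsian groups give circles, and Granier~\cite{Gr} found a convex cocompact complex reflection group whose limit set is a Menger curve; see also~\cite{MX}. Carpets are common in real hyperbolic space $\RH$, and therefore in $\PU(3,1)$, but $\CH$ contains no totally geodesic copy of $\RH$. Kapovich asks in his survey~\cite{Kap} whether some convex cocompact subgroup of $\PU(2,1)$ has a Sierpi\'nski carpet as its limit set. We know of no earlier example. In this paper we show that the answer is yes.

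For integers $p,q,r\ge5$ let
$$G(p,q,r)=\langle t,a,b\mid t^p=a^2=b^2=(ta)^q=(tb)^q=(ab)^r=1\rangle.$$
This is the rotation group of a Coxeter tetrahedron in $\RH$ with three hyperideal vertices.

\begin{prop}\label{main}
There is an integer $N$ such that for all $p,q,r\ge N$ the group $G(p,q,r)$ has a faithful representation into $\PU(2,1)$ with convex cocompact image. The limit set of the image is homeomorphic to the Sierpi\'nski carpet.
\end{prop}

The constant $N$ comes from a compactness argument, and we do not estimate it. Passing to subgroups of finite index gives $3$-manifold groups:

\begin{prop}\label{manifolds}
There are infinitely many compact hyperbolic $3$-manifolds with non-empty totally geodesic boundary whose fundamental groups are pairwise not quasi-isometric and are isomorphic to convex cocompact subgroups of $\PU(2,1)$.
\end{prop}

Under an arithmetic condition the examples can be taken to be triangle groups:

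\begin{prop}\label{triangle}
Suppose that $p,q,r$ are sufficiently large and that $q\left(\frac12-\frac1p\right)$ is an odd integer. Then the representation in Proposition~\ref{main} can be chosen to take $t,a,b$ to complex reflections of orders $p,2,2$, and to extend to a faithful isometric action of the full Coxeter group on $\CH$.
\end{prop}

The construction starts from an idea of Monaghan, Parker and Pratoussevitch~\cite{MPP}, who used the compression criterion of Schwartz and Wyss-Gallifent~\cite{WG} to study ultra-parallel triangle groups. The isometric sphere of an inversion lies in the vertical cylinder over a disc, so ping-pong with a parabolic group can be checked on a configuration of discs in the plane. Discreteness criteria for further ultra-parallel triangle groups appear in~\cite{PP,LX}. We use the idea in its borderline case. We take two tangent discs and stack touching spheres over each of them. This produces four ping-pong sets which touch in pairs, like the four circles that generate the Apollonian gasket. We then deform the group so that the parabolic elements at the points of contact become elliptic of large finite order.

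The last step is a form of Thurston's Dehn filling. It has been developed in $\PU(2,1)$ by Schwartz~\cite{Sch} and Acosta~\cite{Ac}, and in semisimple Lie groups by Weisman~\cite{Wei}, who also works with nested sets along words containing long peripheral pieces. We claim no novelty for this principle, but we prove the case that we need directly.

Section~\ref{basics} collects background material and identifies the boundary of $G(p,q,r)$. The representations are constructed in section~\ref{param}. Section~\ref{discr} contains the compression argument and the proof of Proposition~\ref{main}. In section~\ref{question} we return to Kapovich's question and prove Proposition~\ref{manifolds}. Section~\ref{reflections} treats the special case of Proposition~\ref{triangle}.

\section{Basics}\label{basics}

Our reference for complex hyperbolic geometry is~\cite{Gol}.

\subsection{The complex hyperbolic plane:}
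We give $\C^3$ the Hermitian form $\ip zw=z_1\bar w_3+z_2\bar w_2+z_3\bar w_1$ and write $e_1,e_2,e_3$ for the standard basis. The space $\CH$ of negative lines carries the distance $d$ with
$$\cosh^2\frac{d([z],[w])}2=\frac{|\ip zw|^2}{\ip zz\ip ww}.$$
Let $X=\CH\cup\partial\CH$. We fix an identification of $X$ with the closed unit ball in $\C^2$ and denote the Euclidean distance by $d_E$. On $\CH$ we have $d\ge d_E$. A convergent sequence in $\U(2,1)$ converges uniformly on $X$.

\subsection{Horospherical coordinates:}
Put $\infty=[e_1]$. The map
$$(\zeta,v,u)\mapsto[-|\zeta|^2-u+iv:\sqrt2\,\zeta:1]$$
is a homeomorphism from $\C\times\mathbb R\times[0,\infty)$ to $X\setminus\{\infty\}$. The boundary corresponds to $u=0$. The \emph{vertical projection} is $(\zeta,v,u)\mapsto\zeta$. Our base point is the point $o$ with coordinates $(0,0,1)$.

\subsection{Complex reflections:}
For a positive vector $n$ and an angle $\alpha$ we write
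$$R_{n,\alpha}(z)=z+(e^{i\alpha}-1)\frac{\ip zn}{\ip nn}\,n.$$

\subsection{Divergent sequences:}\label{div}
Suppose that $h_\nu\in\PU(2,1)$ leaves every compact set. After passing to a subsequence, $h_\nu^{\pm1}(o)$ converge to points $\xi^\pm\in\partial\CH$. Then $h_\nu\to\xi^+$ uniformly on compact subsets of $X\setminus\{\xi^-\}$, as one sees from the Cartan decomposition.

\subsection{Convex cocompactness:}\label{cc}
Let $\rho$ be an isometric action of a finitely generated group $G$ on $\CH$ or $\RH$. An orbit map is a quasi-isometric embedding if and only if $\rho$ has finite kernel and convex cocompact image. In that case $G$ is word hyperbolic and the limit set is homeomorphic to $\partial G$; see~\cite{Bou}.

\subsection{Tetrahedral groups:}
Let $W(p,q,r)$ be the Coxeter group with generators $s_0,\dots,s_3$ and labels
$$m_{01}=p,\qquad m_{02}=m_{03}=2,\qquad m_{12}=m_{13}=q,\qquad m_{23}=r.$$
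Setting $t=s_1s_0$, $a=s_0s_2$, $b=s_0s_3$ identifies $G(p,q,r)$ with its subgroup of even words. The following facts are standard.

\begin{lem}\label{tetra}
Let $p,q,r\ge5$. Then $G=G(p,q,r)$ is a Kleinian group with a subgroup of finite index which is the fundamental group of a compact hyperbolic $3$-manifold with non-empty totally geodesic boundary. The boundary $\partial G$ is a Sierpi\'nski carpet, and $G$ has no non-trivial finite normal subgroup.
\end{lem}

\begin{proof}
Take a combinatorial tetrahedron with faces $F_0,\dots,F_3$ and angles $\pi/m_{ij}$. Cut off the three vertices of $F_1$ by triangles meeting their neighbours at right angles. By Andreev's theorem~\cite{RHD}, a simple polyhedron with more than five faces and angles in $(0,\pi/2]$ has a compact realisation in $\RH$ if the angle sum is greater than $\pi$ at each vertex, less than $\pi$ along each prismatic $3$-circuit, and less than $2\pi$ along each prismatic $4$-circuit.

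Every vertex of our polyhedron has two right angles. No prismatic circuit passes through one of the three triangles. Thus the prismatic $3$-circuits have sums $\pi(\frac12+\frac1p+\frac1q)$ and $\pi(\frac2q+\frac1r)$, and a prismatic $4$-circuit passes through $F_1$ and contains an acute angle. Hence the realisation $P$ exists.

The reflections in $F_0,\dots,F_3$ generate a copy of $W=W(p,q,r)$. It acts cocompactly on the convex set $WP$, which is bounded by the planes of the three triangles and their translates. A torsion-free subgroup of finite index in $G$ gives the required manifold.

By cocompactness, distinct boundary planes are a definite distance apart. So the limit set is the complement in $S^2$ of infinitely many round open discs, whose closures are disjoint and whose diameters tend to zero. Being a limit set other than $S^2$, it has empty interior. Whyburn's theorem~\cite{Why} says that such a set is a carpet. Finally, a finite normal subgroup of $G$ fixes the limit set pointwise and preserves orientation, so it is trivial.
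\end{proof}

\section{A Parametrisation of the Representations}\label{param}

Put $\mu=\sin^2(\pi/2r)$ and
$$c_\pm=\Bigl(\frac{\mu}{\sqrt2},\ \pm\sqrt{1-\mu},\ \frac1{\sqrt2}\Bigr),\qquad I_\pm=R_{c_\pm,\pi}.$$
Then $\ip{c_\pm}{c_\pm}=1$ and $\ip{c_+}{c_-}=-\cos(\pi/r)$. Hence $I_+I_-$ has eigenvalues $1,e^{\pm2\pi i/r}$ and order $r$. Our representations will have the form
$$t\mapsto R,\qquad a\mapsto I_+,\qquad b\mapsto I_-.$$
As $r\to\infty$ the involutions $I_\pm$ converge to the involutions $J_\pm$ given by $\mu=0$. We will make $R$ converge to
$$T(z)=z+2i\ip z{e_1}e_1,$$
which is the vertical translation $(\zeta,v,u)\mapsto(\zeta,v+2,u)$.

\begin{lem}\label{limit}
The only eigenspace of $T$ is $e_1^\perp$. All eigenspaces of $TJ_\pm$ and $J_+J_-$ are lines. Each of $T^2$, $TJ_\pm$ and $J_+J_-$ has exactly one fixed point in $X$.
\end{lem}

\begin{proof}
The statements about $T$ and $T^2$ are clear. Let $c=c_\pm$ with $\mu=0$. The plane spanned by $e_1$ and $c$ has signature $(1,1)$, and $TJ_\pm$ is the identity on the positive line orthogonal to it. On the plane we have
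$$e_1\mapsto(1-2i)e_1-\sqrt2\,c,\qquad c\mapsto-\sqrt2\,ie_1-c.$$
This is a Jordan block with eigenvalue $-i$, so its eigenline is null.

Both $J_+$ and $J_-$ preserve the flag $\C e_3\subset e_3^\perp\subset\C^3$ and act on the successive quotients by $1,-1,1$. Thus $J_+J_-$ is unipotent. A fixed vector satisfies $J_+z=J_-z$. It is therefore orthogonal to $c_+$ and $c_-$, and lies in $\C e_3$.
\end{proof}

Consider a sequence of representations of the above form, of groups $G(p,q,r)$ with $p,q,r\to\infty$. We usually suppress the index of the sequence. We call the sequence \emph{admissible} if
\begin{enumerate}
\item[(A1)] $R\to T$ in $\U(2,1)$;
\item[(A2)] $R$ has two eigenvalues of modulus $1$ with ratio $e^{2\pi i/p}$, with eigenvectors spanning a plane which does not accumulate at $e_1^\perp$;
\item[(A3)] each of $RI_\pm$ has two eigenvalues of modulus $1$ with ratio $e^{2\pi i/q}$.
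\end{enumerate}

\begin{lem}\label{powers}
In an admissible sequence, let $(g,m)$ be one of the pairs $(R,p)$, $(RI_\pm,q)$, $(I_+I_-,r)$. If $j\to\infty$ and $j\le m/2$, then $g^j$ leaves every compact subset of $\PU(2,1)$.
\end{lem}

\begin{proof}
Put $\theta=\pi/m$. In each case $g$ preserves a plane $E$ on which its eigenvalues are $\lambda e^{\pm i\theta}$ with $|\lambda|=1$. On $E$ we have
$$(g/\lambda)^j=\cos j\theta+\frac{\sin j\theta}{\sin\theta}\,(g/\lambda-\cos\theta).$$
By Lemma~\ref{limit} and (A2), the limit of $g$ is not scalar on any accumulation point of the planes $E$. So the Euclidean operator norm of $g/\lambda-\cos\theta$ on $E$ is eventually bounded below by a positive constant. Since $\sin j\theta/\sin\theta\ge2j/\pi$, the norm of $g^j$ tends to infinity.
\end{proof}

To construct $R$ we use the orthogonal positive vectors
$$n_1=(1,0,\eps),\qquad n_2=(i\tau,1,-i\eps\tau),\qquad 0<\eps<1,\quad 0\le\tau<(2\eps)^{-1/2}.$$
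The numbers $k_j=|\ip{c_\pm}{n_j}|^2/\ip{n_j}{n_j}$ do not depend on the sign $\pm$:
\begin{equation}\label{k}
k_1=\frac{(1+\eps\mu)^2}{4\eps},\qquad
k_2=\frac{1-\mu+\frac12\tau^2(1-\eps\mu)^2}{1-2\eps\tau^2}.
\end{equation}
Choosing first $\eps$ and then $\tau$, we can give them any values $k_1>1$ and $k_2\ge1$.

\begin{lem}\label{exist}
Let $p,q,r$ be sufficiently large and put $\delta=\min(p,q)^{-1/3}$. Let $\alpha_1=2\pi/p$, and let $\alpha_2$ be any multiple of $2\pi/p$ in $[\delta,2\delta]$. Then $\eps$ and $\tau$ can be chosen so that $R=R_{n_1,\alpha_1}R_{n_2,\alpha_2}$ defines a representation of $G(p,q,r)$, in such a way that every sequence of these representations with $p,q,r\to\infty$ is admissible.
\end{lem}

\begin{proof}
Clearly $R^p=1$. Put $\alpha_0=0$, $\lambda_j=e^{i\alpha_j}$ and $k_0=1-k_1-k_2$. We follow the classical rank one computation for hypergeometric groups, compare~\cite{BH}. Since $RI_\pm=R-2\ip{\cdot}{c_\pm}Rc_\pm$, we have
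\begin{equation}\label{char}
\frac{\det(\lambda-RI_\pm)}{\det(\lambda-R)}
=1+2\ip{(\lambda-R)^{-1}Rc_\pm}{c_\pm}
=1+2\sum_{j=0}^2\frac{k_j\lambda_j}{\lambda-\lambda_j}.
\end{equation}
We will arrange that $RI_\pm$ has eigenvalues $e^{i\theta_0},e^{i\theta_1},e^{i\theta_2}$, where
$$\theta_0=\alpha_2-\eta,\qquad
\theta_1=\frac{\alpha_1+\eta-\pi}2+\frac\pi q,\qquad
\theta_2=\frac{\alpha_1+\eta-\pi}2-\frac\pi q.$$
As a function of $\eta$, the difference $\theta_0-\theta_1$ is affine with slope $-3/2$. So we may choose $\eta\in[2\alpha_2^2,\,2\alpha_2^2+4\pi/(3q)]$ with $\theta_0-\theta_1\in(2\pi/q)\Z$. Since $1/p$ and $1/q$ are at most $\delta^3$, as $p,q\to\infty$ we have
\begin{equation}\label{asym}
\alpha_2\to0,\qquad \alpha_1/\alpha_2\to0,\qquad \eta/\alpha_2^2\to2.
\end{equation}

Define $\kappa_0,\kappa_1,\kappa_2$ by the partial fraction expansion
$$\frac{\prod_l(\lambda-e^{i\theta_l})}{\prod_j(\lambda-\lambda_j)}
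=1+2\sum_{j=0}^2\frac{\kappa_j\lambda_j}{\lambda-\lambda_j}.$$
We have $\sum\theta_l=\sum\alpha_j-\pi$. Setting $\lambda=0$ therefore gives $\sum\kappa_j=1$, and taking residues gives the real numbers
$$\kappa_j=\prod_{l=0}^2\sin\frac{\alpha_j-\theta_l}2\Big/\prod_{l\ne j}\sin\frac{\alpha_j-\alpha_l}2 .$$
The factors containing $\theta_1$ and $\theta_2$ each tend to $\sin(\pi/4)$. Using~\eqref{asym} we find
$$\kappa_1\sim\frac{1}{2\sin(\alpha_1/2)}\sim\frac p{2\pi},\qquad
\kappa_2\sim\frac{\eta}{\alpha_2^2}\to2.$$
So for large $p,q$ we can choose $\eps,\tau$ with $k_1=\kappa_1$ and $k_2=\kappa_2$, and then $k_0=\kappa_0$. By~\eqref{char}, $RI_\pm$ has the prescribed eigenvalues. They are distinct and their ratios are $q$-th roots of unity, so $(RI_\pm)^q$ is scalar. Thus we have a representation, and (A3) holds.

From~\eqref{k} we get $\eps\sim\pi/(2p)$ and $\tau\to\sqrt2$. Hence $n_1\to e_1$ and $(e^{i\alpha_1}-1)/\ip{n_1}{n_1}\to2i$, so that $R_{n_1,\alpha_1}\to T$. Also $n_2$ converges to the positive vector $(i\sqrt2,1,0)$ and $\alpha_2\to0$, so that $R_{n_2,\alpha_2}\to1$. This proves (A1). The plane $n_2^\perp$ gives (A2).
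\end{proof}

\section{Discreteness Results}\label{discr}

We call $t,t^{-1},a,b$ \emph{letters}, with $a^{-1}=a$ and $b^{-1}=b$. A word is \emph{reduced} if no letter is followed by its inverse. When a word is applied to a point or a set without mention of a representation, it acts through the limit $t\mapsto T$, $a\mapsto J_+$, $b\mapsto J_-$.

We first construct the ping-pong sets. This is where the vertical projection is used.

\begin{lem}\label{sets}
There are compact sets $B_x\subset X$, one for each letter $x$, which meet $\CH$, do not contain $o$, and have the following properties.
\begin{enumerate}
\item[(a)] For $x\ne y$ the set $B_x\cap B_y$ is a single point $\xi(x,y)=\xi(y,x)$. These six points are distinct.
\item[(b)] If $xy$ is reduced, then $x\,\xi(x^{-1},y)=\xi(x,y^{-1})$.
\item[(c)] We have $x(X\setminus B_{x^{-1}})\subset B_x$. If $xy$ is reduced, then $xB_y\subset B_x$.
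\end{enumerate}
\end{lem}

\begin{proof}
Let $B_a$ and $B_b$ be the sets of $[z]\in X$ with $|\ip z{J_\pm e_1}|\le|\ip z{e_1}|$, for the signs $+$ and $-$ respectively. Each of the involutions $J_\pm$ reverses its inequality. Since $J_\pm e_1=-(-1,\pm\sqrt2,1)$, the two sets are given by
$$(|\zeta\mp1|^2+u)^2+(v\pm2\im\zeta)^2\le1.$$
Their vertical projections are the discs $D_\pm=\{|\zeta\mp1|\le1\}$, which meet only at $0$. Hence there is a continuous function $\phi:\C\to\mathbb R$ equal to $\pm2\im\zeta$ on $D_\pm$. Put
$$B_t=\{v+\phi(\zeta)\ge1\}\cup\{\infty\},\qquad
B_{t^{-1}}=\{v+\phi(\zeta)\le-1\}\cup\{\infty\}.$$
The first statement of (c) now holds for all four letters. The inequalities give (a), with
\begin{gather*}
\xi(t,t^{-1})=\infty,\qquad \xi(a,b)=(0,0,0),\\
\xi(a,t^{\pm1})=(1,\pm1,0),\qquad \xi(b,t^{\pm1})=(-1,\pm1,0).
\end{gather*}
The involution $J_\pm$ fixes $(0,0,0)$ and maps $(\pm1,v,0)$ to $(\pm1,-1/v,0)$. The translation $T$ fixes $\infty$ and adds $2$ to $v$. This proves (b). The second statement of (c) follows from the first together with (a) and (b).
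\end{proof}

A reduced word $xy$ is conjugate to one of $t^{\pm2}$, $(ta)^{\pm1}$, $(tb)^{\pm1}$, $(ab)^{\pm1}$. By Lemma~\ref{sets}(b) it fixes $\xi(x,y^{-1})$, and by Lemma~\ref{limit} this is its only fixed point in $X$.

Call a reduced word $wxy$ of length three a \emph{corner} if $w\ne y$. For a corner we have
\begin{equation}\label{corner}
xB_y\cap B_{w^{-1}}=\varnothing.
\end{equation}
Indeed, $xB_y\subset B_x$, so the only possible common point is $\xi(x,w^{-1})=x\,\xi(x^{-1},w)$. But $\xi(x^{-1},w)\notin B_y$, since by Lemma~\ref{sets}(a) no point lies in three of the sets.

For reduced $xy$, let $V_{xy}\subset U_{xy}$ be the closed $d_E$-neighbourhoods of $xB_y$ in $X$ of radii $\sigma$ and $2\sigma$. By~\eqref{corner} we can fix $\sigma>0$ so small that no $U_{xy}$ contains $o$ and
\begin{equation}\label{margin}
U_{xy}\cap B_{w^{-1}}=\varnothing\qquad\text{for every corner }wxy.
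\end{equation}

A reduced word is \emph{alternating} if it contains no corner, that is, if it has the form $xyxy\cdots$, possibly with $x=y=t^{\pm1}$. A word is \emph{geodesic} in $G(p,q,r)$ if no shorter word represents the same element. A geodesic word is reduced and cannot contain more than half of a cyclic permutation of a relator or its inverse. Therefore:
\begin{itemize}
\item[$(*)$] An alternating subword of a geodesic word has length at most $p/2$ if it is a power of $t$, at most $r$ if its letters are $a$ and $b$, and at most $q$ otherwise.
\end{itemize}

The next lemma is the compression property for the deformed groups.

\begin{lem}\label{compress}
All but finitely many terms $\rho$ of an admissible sequence have the following property. Let $x_1\cdots x_{\ell+2}$, $\ell\ge2$, be a geodesic word such that $x_2\cdots x_{\ell+1}$ is alternating and $x_\ell x_{\ell+1}x_{\ell+2}$ is a corner. Then
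$$\rho(x_1\cdots x_\ell)\,U_{x_{\ell+1}x_{\ell+2}}\subset V_{x_1x_2}.$$
\end{lem}

\begin{proof}
Suppose that the inclusion fails for infinitely many terms, and choose a word for each of them. Passing to a subsequence, we may assume that the first three letters, the last three letters and the parity of $\ell$ are constant, and that either the whole word is constant or $\ell\to\infty$. Write $U=U_{x_{\ell+1}x_{\ell+2}}$. By~\eqref{margin} this compact set is disjoint from $B_{x_\ell^{-1}}$.

Suppose first that the word is constant. Repeated use of Lemma~\ref{sets}(c) gives $x_2\cdots x_\ell U\subset B_{x_2}$, and hence $x_1\cdots x_\ell U\subset x_1B_{x_2}$. Since $\rho(x_1\cdots x_\ell)$ converges uniformly to $x_1\cdots x_\ell$, the inclusion holds eventually. This is a contradiction.

Now suppose that $\ell\to\infty$. Put $x=x_2$, $y=x_3$ and write $x_2\cdots x_\ell=(xy)^jz$, where $z$ is empty or $z=x$. By $(*)$ and Lemma~\ref{powers}, the elements $h=\rho(xy)^j$ leave every compact set. Pass to a subsequence such that $h^{\pm1}(o)\to\xi^\pm$. As $h$ commutes with $\rho(xy)$, the distance
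$$d\bigl(\rho(xy)h^{\pm1}(o),h^{\pm1}(o)\bigr)=d\bigl(\rho(xy)(o),o\bigr)$$
is bounded. So $xy$ fixes $\xi^+$ and $\xi^-$, and both are equal to $\xi=\xi(x,y^{-1})$.

We claim that $\xi\notin zU$. If $z$ is empty, then $x_\ell=y$ and $\xi\in B_{y^{-1}}$. If $z=x$, then $x_\ell=x$ and $x^{-1}\xi=\xi(x^{-1},y)\in B_{x^{-1}}$. In both cases the claim follows from $U\cap B_{x_\ell^{-1}}=\varnothing$.

Thus the sets $\rho(z)U$ eventually lie in a fixed compact subset of $X\setminus\{\xi\}$. By section~\ref{div}, the maps $\rho(x_1\cdots x_\ell)=\rho(x_1)h\rho(z)$ converge uniformly on $U$ to the point $x_1\xi\in x_1B_{x_2}$. Again the inclusion holds eventually, a contradiction.
\end{proof}

\begin{lem}\label{qi}
If a representation $\rho$ of $G(p,q,r)$ has the property in Lemma~\ref{compress}, then $g\mapsto\rho(g)(o)$ is a quasi-isometric embedding.
\end{lem}

\begin{proof}
We need a linear lower bound for $d(o,\rho(g)(o))$ in terms of word length. Put $M=\max(p,q,r)$ and let $x_1\cdots x_L$ be a geodesic word for $g$ with $L\ge M+2$. Call $i$ a corner position if $x_{i-1}x_ix_{i+1}$ is a corner. By $(*)$, any $M$ consecutive integers strictly between $1$ and $L$ include a corner position.

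Let $i_1$ be the first corner position, and let $i_{k+1}$ be the first one which is at least $i_k+2$. Suppose that this process stops at $i_n$. The numbers $i_1$, $i_{k+1}-i_k$ and $L-i_n$ are at most $M+1$, so
$$L\le(n+1)(M+1).$$
Put $g_k=\rho(x_1\cdots x_{i_k-1})$, and let $U_k$ and $V_k$ be the sets belonging to the pair $x_{i_k}x_{i_k+1}$. Lemma~\ref{compress} applies to the word $x_{i_k}\cdots x_{i_{k+1}+1}$ and gives
$$g_1U_1\supset g_1V_1\supset g_2U_2\supset g_2V_2\supset\dots\supset g_nV_n.$$

Fix once and for all a point of $\CH$ in each of the finitely many sets $V_{xy}$, and let $o'$ be the one in $V_n$. The geodesic from $g_1(o)$ to $g_n(o')$ starts outside $g_1U_1$ and ends in $g_nV_n$. Consider the subarc between its first point in $g_kU_k$ and its first point in $g_kV_k$. The image of this subarc under $g_k^{-1}$ runs from the frontier of $U_k$ to $V_k$, so its length is at least $\sigma$, because $d\ge d_E$. These $n$ subarcs have disjoint interiors. Hence $d(g_1(o),g_n(o'))\ge n\sigma$.

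The elements $g_1$ and $g_n^{-1}\rho(g)$ are images of words of length at most $M+2$. Therefore
$$d\bigl(o,\rho(g)(o)\bigr)\ge\frac{\sigma L}{M+1}-C,$$
where $C$ depends only on $\rho$.
\end{proof}

\medskip\noindent
\textbf{Proof of Proposition~\ref{main}:}
There is an $N$ such that, for $p,q,r\ge N$, every representation of Lemma~\ref{exist} has the property in Lemma~\ref{compress}. Otherwise the exceptions would contain an admissible sequence, contrary to that lemma. By Lemma~\ref{qi} and section~\ref{cc}, each of these representations has finite kernel and convex cocompact image, with limit set homeomorphic to $\partial G(p,q,r)$. By Lemma~\ref{tetra} the kernel is trivial and the limit set is a carpet. \qed

\section{Kapovich's Question}\label{question}

Proposition~\ref{main} answers the question, and shows that all three boundaries in the theorem of Kapovich and Kleiner occur for convex cocompact subgroups of $\PU(2,1)$. We now show that it provides infinitely many essentially different examples.

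\medskip\noindent
\textbf{Proof of Proposition~\ref{manifolds}:}
For $p,q,r\ge N$ take the manifold of Lemma~\ref{tetra}. Its fundamental group has finite index in $G(p,q,r)$, so it is isomorphic to a convex cocompact subgroup of $\PU(2,1)$.

Frigerio~\cite{Fr} proved that two compact hyperbolic $3$-manifolds with non-empty totally geodesic boundary and quasi-isometric fundamental groups are commensurable. The invariant trace field of a finitely generated non-elementary Kleinian group is a commensurability invariant, and it contains the traces of the squares of all elements~\cite[\S3.3]{MR}. So the quasi-isometry class of $G(p,q,r)$ determines, up to complex conjugation, a finitely generated field containing $\cos(2\pi/p)$, $\cos(2\pi/q)$ and $\cos(2\pi/r)$. The algebraic numbers in such a field have bounded degree. Hence each quasi-isometry class contains $G(p,q,r)$ for only finitely many triples. \qed

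\begin{rem}
For $(p,q,r)=(2n,n,n)$, doubling the tetrahedron across $F_0$ gives the regular hyperideal tetrahedron with dihedral angles $\pi/n$. So the even subgroup of
$$W_n=\langle w_1,\dots,w_4\mid w_i^2=(w_iw_j)^n=1,\ i\ne j\rangle$$
embeds in $\PU(2,1)$ as a convex cocompact group for every sufficiently large $n$.
\end{rem}

\begin{rem}
Lemma~\ref{exist} allows at least $p^{2/3}/(2\pi)-1$ choices of $\alpha_2$. They give pairwise non-conjugate elements $R$ of order $p$, and the conjugacy class of an element of finite order is locally constant on the space of representations. Thus the number of connected components of $\operatorname{Hom}(G(p,q,r),\PU(2,1))$ which contain faithful convex cocompact representations tends to infinity as $p,q,r\to\infty$.
\end{rem}

\section{The Case of Three Complex Reflections}\label{reflections}

In this case the second rotation angle of $R$ is not needed.

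\medskip\noindent
\textbf{Proof of Proposition~\ref{triangle}:}
Let $R=R_{n_1,2\pi/p}$, and choose $\eps$ so that
$$2k_1=1+\frac{\cos(\pi/q)}{\sin(\pi/p)}.$$
This is possible because $\frac1p+\frac1q<\frac12$, which gives $k_1>1$. The plane spanned by $n_1$ and $c_\pm$ then has signature $(1,1)$, and $RI_\pm$ is the identity on its orthogonal complement. On this plane $RI_\pm$ has determinant $-e^{2\pi i/p}$ and trace
$$(e^{2\pi i/p}-1)(1-2k_1)=-2ie^{i\pi/p}\cos(\pi/q).$$
Its eigenvalues there are $-ie^{i\pi/p}e^{\pm i\pi/q}$. Both have $q$-th power
$$-\exp\Bigl(-i\pi q\Bigl(\frac12-\frac1p\Bigr)\Bigr)=1.$$
So we obtain a representation of $G(p,q,r)$ which satisfies (A3). As $p,q,r\to\infty$ we have $\eps\sim\pi/(2p)$, which gives (A1). The plane spanned by $e_1$ and $e_3$ gives (A2). The proof of Proposition~\ref{main} now applies unchanged.

Let $S$ be complex conjugation of the coordinates. The vectors $n_1$ and $c_\pm$ are real, so $S$ commutes with $I_\pm$ and $SRS=R^{-1}$. Hence
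$$s_0\mapsto S,\qquad s_1\mapsto RS,\qquad s_2\mapsto SI_+,\qquad s_3\mapsto SI_-$$
extends the representation to $W(p,q,r)$. The extension is faithful, since the odd words act antiholomorphically. \qed

\begin{rem}
The condition holds for $p=q$ divisible by $4$. It also holds for $(p,q)=(2n,n)$ with $n\equiv3\pmod4$. For large $n$ of this form, the whole Coxeter group $W_n$ therefore acts on $\CH$ by reflections in four Lagrangian planes, with a Sierpi\'nski carpet as its limit set.
\end{rem}

\end{document}
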